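\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\odd}{\mathrm{odd}}

\newtheorem{theorem}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Rational probabilistic zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated profinite group. The M\"obius function of its lattice of open subgroups defines a Dirichlet series $P_G(s)$, whose reciprocal is the probabilistic zeta function of $G$. This series is a finite sum if $G$ has finitely many maximal open subgroups. Conversely, Detomi and Lucchini conjectured that $G$ has finitely many maximal open subgroups whenever $P_G(s)$ is rational, and this is known under various restrictions on the composition factors. In this paper we prove the conjecture in full. We first show that if $P_G(s)$ involves only finitely many primes, then so does the order of $G$. Both results depend on the primes that divide the order of a simple group but not the order of a given subgroup of odd index.
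\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finitely generated profinite group, so $G$ has finitely many open subgroups of each index. The \emph{M\"obius function} of $G$ is defined by $\mu_G(G)=1$ and $\sum_{K \geqs H}\mu_G(K)=0$ for every proper open subgroup $H$. It gives rise to the formal Dirichlet series
\[
P_G(s)=\sum_{n \geqs 1}\frac{a_n(G)}{n^s}, \qquad a_n(G)=\sum_{|G:H|=n}\mu_G(H).
\]
If $G$ is finite, then a classical theorem of P.~Hall \cite{PHall} states that $P_G(k)$ is the probability that $k$ random elements generate $G$. The study of this series for profinite groups goes back to Mann \cite{Mann}, and $1/P_G(s)$ is called the \emph{probabilistic zeta function} of $G$. For $G=\widehat{\mathbb{Z}}$ it is the Riemann zeta function.

Hall also showed that $\mu_G(H) \ne 0$ only if $H$ is an intersection of maximal subgroups. So if the Frattini subgroup $\Phi(G)$ is open, then $P_G(s)$ is a \emph{Dirichlet polynomial}, meaning that it has finitely many nonzero terms. The converse is not clear, since the contributions of different subgroups to $a_n(G)$ can cancel.

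\begin{definition}
A formal Dirichlet series $F(s)$ is \emph{rational} if $B(s)F(s)=A(s)$ for some Dirichlet polynomials $A(s)$ and $B(s) \ne 0$.
\end{definition}

The following conjecture originates in work of Detomi and Lucchini \cite{DL06,DL07} (see also \cite{DuL14}).

\begin{conj*}
If $G$ is a finitely generated profinite group and $P_G(s)$ is rational, then $G/\Phi(G)$ is finite.
\end{conj*}

Detomi and Lucchini proved this for prosoluble groups in \cite{DL06}, using the Skolem--Mahler--Lech theorem. In \cite{DL07} they extended the result to groups in which almost every nonabelian composition factor is alternating. Dung and Lucchini \cite{DuL13,DuL14} then handled three further cases, where almost all the nonabelian composition factors are of the form ${\rm L}_2(p)$ with $p$ prime, or almost all are of Lie type in one fixed characteristic, or almost all are sporadic. To the best of our knowledge, the general case has remained open. Our main result settles it.

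\begin{theorem}\label{t:main1}
Let $G$ be a finitely generated profinite group. Then the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $P_G(s)$ is rational.
\item[{\rm (ii)}] $a_n(G)=0$ for all but finitely many $n$.
\item[{\rm (iii)}] $G$ has finitely many maximal open subgroups, that is, $G/\Phi(G)$ is finite.
\end{itemize}
\end{theorem}

The main step in the proof needs a much weaker hypothesis than rationality. Write $\pi(G)$ for the set of primes that divide the index of some open subgroup of $G$.

\begin{theorem}\label{t:main2}
Let $G$ be a finitely generated profinite group. If only finitely many primes divide the integers $n$ with $a_n(G) \ne 0$, then $\pi(G)$ is finite.
\end{theorem}

\begin{remk}\label{r:1}
The series $P_G(s)$ is a product of Dirichlet polynomials, one for each factor in a chief series of $G$. There are two obstacles to reading off the factors from the product.
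\begin{itemize}
\item[{\rm (a)}] For a prosoluble group, every nontrivial factor has the form $1-c/n^s$ with $c>0$, so the first term involving a given prime cannot cancel. This sign condition fails in general. For example, the terms of odd index for ${\rm L}_3(2)$ are $1-14/7^s+21/21^s$, and the prime $3$ enters with a positive sign.
\item[{\rm (b)}] An infinite product can be rational even when the first nonconstant term of every factor is negative. For instance,
\[
\prod_{k \geqs 0}\left(1-t^{2^k}+t^{2^{k+1}}\right)=\frac{1}{1+t+t^2}.
\]
\end{itemize}
\end{remk}

Our starting point is the method used by Burness and E.V.~Hall \cite{BH} to study derangements of prime order. Given an almost simple primitive group, they look for primes that divide the order of the group but not the order of a point stabiliser. They find such primes using Zsigmondy's theorem and results related to Bertrand's postulate. For the action of a symmetric or alternating group on $k$-sets, where there may be none, they work instead with a prime divisor $p>k$ of $\binom{n}{k}$.

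We apply the same dichotomy to the subgroups $L$ of odd index in a simple group $S$. A prime that is missing from $|L|$ occurs in $|S:L|$ to the largest possible power, and this restricts the ways in which the associated Dirichlet polynomial can factorise (Propositions \ref{p:ab} and \ref{p:split}). On the other hand, we show that cancellation in an infinite product forces factorisations of a very special kind (Propositions \ref{p:rays} and \ref{p:one}). Comparing the two removes both obstacles in Remark \ref{r:1}.

\begin{remk}\label{r:2}
Let us record what else we take from earlier work.
\begin{itemize}
\item[{\rm (a)}] The plan of first bounding $\pi(G)$ and then passing to a power series in one variable comes from \cite{DL06,DL07,DuL14}. So do the devices of deleting the terms divisible by a chosen prime and of examining the first term involving a new prime. Large prime divisors of the orders of simple groups are also used in those papers.
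\item[{\rm (b)}] The main new ingredient is Proposition \ref{p:rays}. It allows us to treat all the simple groups together, without comparing the subgroup indices of groups from different families.
\item[{\rm (c)}] Our proofs depend on the Classification of Finite Simple Groups, and in particular on results of Liebeck, Praeger and Saxl \cite{LPS}, Liebeck and Saxl \cite{LS} and Kantor \cite{Kantor}.
\end{itemize}
\end{remk}

\noindent\textbf{Notation.} For a positive integer $n$, let $\pi(n)$ be its set of prime divisors, let $v_p(n)$ be the exponent of the prime $p$ in $n$, and set $n_{p'}=n/p^{v_p(n)}$. We call $n$ a \emph{$\pi$-number} if $\pi(n) \subseteq \pi$, and \emph{$\lambda$-smooth} if it has no prime divisor larger than $\lambda$. A \emph{supplement} to a normal subgroup $S$ of $X$ is a subgroup $Y$ with $YS=X$. We write ${\rm L}_n(q)={\rm PSL}_n(q)$ and ${\rm U}_n(q)={\rm PSU}_n(q)$.

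\section{A reduction to almost simple groups}\label{s:red}

Here we recall how $P_G(s)$ is assembled from polynomials attached to almost simple groups.

Set $[n]=n^{1-s}$ and let $\mathcal{D}$ be the ring of formal sums $F=\sum_n c_n[n]$ with complex coefficients. This is the ring of formal Dirichlet series. It is also the ring of power series in the variables $[p]$ with $p$ prime, and it is an integral domain. The \emph{support} of $F$ is the set of $n$ with $c_n \ne 0$. For a set of primes $\pi$ and an integer $r \geqs 1$, we have ring endomorphisms
\[
F \mapsto F^{\pi}=\sum_{\pi(n) \subseteq \pi}c_n[n], \qquad F \mapsto \psi_r(F)=\sum_n c_n[n^r].
\]
We write $F^{\odd}$ for $F^{\pi}$ when $\pi$ is the set of odd primes.

A product of series with constant term $1$ is \emph{convergent} if each $n>1$ lies in the support of only finitely many factors. The above maps preserve convergent products, and the formal logarithm converts them into sums. A polynomial $1-c[n]$ with $c>0$ and $n>1$ will be called \emph{elementary}. All the coefficients of its logarithm are nonpositive.

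Let $X$ be a finite almost simple group with socle $S$ and define
\[
f_X=\sum_{Y}\frac{\mu_X(Y)}{|X:Y|}\,\big[\,|X:Y|\,\big],
\]
where $Y$ runs over the supplements to $S$ of odd index in $X$. Let $\mathcal{I}(X)$ be the set of indices of the proper subgroups $Y$ in this sum. Since $|X:Y|=|S:Y \cap S|$, each member of $\mathcal{I}(X)$ is the index of a subgroup of $S$.

\begin{lem}\label{l:basic}
The polynomial $f_X$ has integer coefficients and constant term $1$. If $n \in \mathcal{I}(X)$ is minimal with respect to divisibility, then the coefficient of $[n]$ is negative. Moreover, $f_X \ne 1$.
\end{lem}

\begin{proof}
By \cite[Theorem 4.5]{HIO}, $|N_X(Y):Y|$ divides $|X:X'Y|\,\mu_X(Y)$ for every $Y \leqs X$. A supplement $Y$ satisfies $X'Y=X$, so the contribution $\mu_X(Y)/|N_X(Y):Y|$ of its conjugacy class is an integer. If $n$ is minimal, then every supplement $Y$ of index $n$ is a maximal subgroup and $\mu_X(Y)=-1$. Finally, $\mathcal{I}(X)$ is nonempty, because the normaliser of a Sylow $2$-subgroup of $S$ is a supplement by the Frattini argument.
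\end{proof}

Now let $G$ be a finitely generated profinite group. Fix a chain $G=G_0>G_1>\cdots$ of open normal subgroups with trivial intersection such that each $N_i=G_i/G_{i+1}$ is a chief factor. Write $N_i \cong S_i^{r_i}$ with $S_i$ simple. If $S_i$ is nonabelian, let $X_i$ be the almost simple group induced on a simple direct factor of $N_i$ by its normaliser in $G$. Set
\[
P_i=\sum_{G_{i+1} \leqs H,\; HG_i=G}\frac{\mu_G(H)}{|G:H|^s}.
\]

\begin{prop}\label{p:fact}
The product $\prod_iP_i$ converges to $P_G(s)$, and the following hold:
\begin{itemize}
\item[{\rm (i)}] If $N_i$ is abelian, then $P_i=1-c_i/|N_i|^s$, where $c_i$ is the number of complements to $N_i$ in $G/G_{i+1}$. So $P_i$ is $1$ or elementary.
\item[{\rm (ii)}] If $N_i$ is nonabelian, then $P_i^{\odd}=\psi_{r_i}(f_{X_i})$.
\end{itemize}
\end{prop}

\begin{proof}
These are known results, which are collected in \cite{DuL14}. The factorisation and (i) go back to Gasch\"utz \cite{Gas}; see also \cite{DL03,DL06}. For (ii), the coefficient of $1/n^s$ in $P_i$ with $n \ne |N_i|$ can be computed in the monolithic group $G/C_G(N_i)$ by \cite{DL03}. A theorem of Jim\'enez-Seral \cite[Theorem 5]{JS} then gives $P_i^{\odd}(s)=f_{X_i}(r_is-r_i+1)$, and this substitution sends $[n]$ to $[n^{r_i}]$.
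\end{proof}

We say that a real series with constant term $1$ is \emph{$\lambda$-negative} if either every integer in its support is $\lambda$-smooth, or the least one that is not $\lambda$-smooth has a negative coefficient. Elementary polynomials have this property, and it is preserved by $\psi_r$.

\begin{lem}\label{l:neg}
A convergent product of $\lambda$-negative series is $\lambda$-negative. If its support consists of $\lambda$-smooth integers, then so does the support of each factor.
\end{lem}

\begin{proof}
Suppose some factor has an integer in its support that is not $\lambda$-smooth, and let $n$ be the least such integer over all the factors. On expanding the product, a term whose index is not $\lambda$-smooth has index at least $n$, with equality only if all but one of the factors contribute their constant term. So the coefficient of $[n]$ is a nonempty sum of negative numbers, and both claims follow.
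\end{proof}

\section{Subgroups of odd index}\label{s:odd}

This section contains the information on simple groups that we will need. Along with some properties of the polynomials $f_X$, we will establish the following result.

\begin{thm}\label{t:odd}
Let $\pi$ be a finite set of primes. Then all but finitely many nonabelian finite simple groups $S$ have the following property: if $L<S$ and $|S:L|$ is an odd $\pi$-number, then $S=A_n$ and $L=A_{n-1}$ is a point stabiliser.
\end{thm}

Besides Bertrand's postulate, we will use three classical theorems.

\begin{lem}\label{l:class}
The following hold:
\begin{itemize}
\item[{\rm (i)}] If $1 \leqs k \leqs n/2$, then $\binom{n}{k}$ has a prime divisor larger than $k$.
\item[{\rm (ii)}] If $g \in \mathbb{Z}[x]$ has at least two distinct complex roots, then the largest prime divisor of $g(n)$ tends to infinity with $n$.
\item[{\rm (iii)}] A primitive subgroup of $S_n$ with $n \geqs 9$ that contains a double transposition contains $A_n$.
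\end{itemize}
\end{lem}

\begin{proof}
These are due to Sylvester and Schur (see \cite{Erdos}), Siegel \cite{Siegel} and Jordan (see \cite[Section 3.3]{DM}), respectively.
\end{proof}

For $n \geqs 9$, a Sylow $2$-subgroup of $A_n$ has an orbit of length $2^a>n/2$, which we call its \emph{long orbit}, and it contains a double transposition supported on this orbit. Also recall that a transitive group of degree less than $2p$ containing a $p$-cycle, with $p$ prime, is primitive.

\subsection{Missing primes}

\begin{prop}\label{p:lps}
Let $S$ be a nonabelian finite simple group and let $L<S$ be a subgroup of odd index with $\pi(L)=\pi(S)$. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $S=A_n$ and $A_{n-k} \leqs L \leqs S_{n-k} \times S_k$, where $k \geqs 1$ and there is no prime in the interval $(n-k,n]$.
\item[{\rm (ii)}] $(S,|S:L|)=({\rm L}_6(2),63)$, $({\rm U}_4(2),27)$, $(\Omega_8^+(2),135)$ or $({\rm McL},2025)$.
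\end{itemize}
\end{prop}

\begin{proof}
The pairs $L<S$ with $\pi(L)=\pi(S)$ are listed in \cite[Corollary 5 and Table 10.7]{LPS}, and we extract those of odd index. In each infinite family other than (i), $L$ lies in a subgroup of index
\[
\tfrac{1}{2}q^m(q^m-1) \;\; (m \geqs 2) \quad \mbox{or} \quad \tfrac{1}{(2,q-1)}q^{m-1}(q^m-1) \;\; (m \geqs 4)
\]
with $m$ even, and these numbers are even. Among the remaining entries, $L$ lies in a subgroup of even index unless it is contained in $2^5{:}{\rm L}_5(2)<{\rm L}_6(2)$, $2^4{:}A_5<{\rm U}_4(2)$, $2^6{:}A_8<\Omega_8^+(2)$ or ${\rm M}_{22}<{\rm McL}$. A proper subgroup of odd index in one of these four subgroups has order prime to $31$, $5$, $5$ or $11$, respectively. This leaves the cases in (ii).
\end{proof}

\begin{prop}\label{p:ab}
Let $a,b>1$ be odd integers with $\pi(a)=\pi(b)$. Then no nonabelian finite simple group has subgroups of each of the indices $a$, $b$ and $ab$.
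\end{prop}

\begin{proof}
Suppose $L_1$, $L_2$ and $L_3$ are subgroups of a simple group $S$ with these indices. Then $b$ divides $|L_1|$, so $\pi(L_1)=\pi(S)$, and similarly $\pi(L_2)=\pi(S)$. So Proposition \ref{p:lps} applies to $L_1$ and $L_2$.

In case (ii) we have $a=b$, and $a^2$ divides $|S|$ only if $S={\rm L}_6(2)$. But then $L_3$ is a proper parabolic subgroup of order divisible by $31$, so it has index $63$, a contradiction.

Now assume $S=A_n$. If $n \leqs 10$, then $a=b$ and $(n,a)=(9,9)$ or $(10,45)$. The lists of maximal subgroups in \cite{Atlas} show that $A_9$ has no subgroup of index $81$ and $A_{10}$ has none of index $2025$. So $n \geqs 11$.

Let $\ell \geqs 11$ be the largest prime with $\ell \leqs n$. Then $\ell>n/2$ and $\ell$ does not divide $ab$, so $L_3$ contains an $\ell$-cycle. Let $\Delta$ be the $L_3$-orbit containing its support. Then $L_3$ is primitive on $\Delta$, and $\Delta$ contains the long orbit of a Sylow $2$-subgroup of $L_3$. By Lemma \ref{l:class}(iii), the normal closure in $L_3$ of a double transposition supported on this orbit is ${\rm Alt}(\Delta)$.

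We conclude that each $L_j$ lies between $A_{n-k_j}$ and $S_{n-k_j} \times S_{k_j}$ for some $1 \leqs k_j<n/2$. So $|S:L_j|$ is a multiple of $\binom{n}{k_j}$ and a divisor of $k_j!\binom{n}{k_j}$. Let $k$ be the largest $k_j$ and let $p>k$ be a prime divisor of $\binom{n}{k}$. Then $p$ divides one of $a$, $b$ and $ab$, so it divides all three. Since $p$ divides exactly one integer $m$ in $(n-k,n]$, we get
\[
v_p(a)=v_p(b)=v_p(ab)=v_p(m)>0,
\]
which is absurd.
\end{proof}

Call $f \in \mathcal{D}$ \emph{split} if $f=h_1([u_1]) \cdots h_k([u_k])$, where the $h_j \in \mathbb{C}[x]$ are nonconstant with $h_j(0)=1$, and the $u_j>1$ are distinct integers that are not perfect powers.

\begin{prop}\label{p:split}
Let $X$ be almost simple with socle $S$, where $S$ is neither an alternating group nor one of the four groups in Proposition \ref{p:lps}(ii). If $f_X$ is split, then it is a product of elementary polynomials.
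\end{prop}

\begin{proof}
Write $f_X=F_1 \cdots F_k$ with $F_j=h_j([u_j])$ as above, and let $-c_j[n_j]$ be the first nonconstant term of $F_j$. The $n_j$ are distinct, so we may assume $n_1<\cdots<n_k$. We claim that $F_j=1-c_j[n_j]$, and that $n_j$ has a prime divisor $p_j$ that does not divide $u_i$ for any $i \ne j$.

Assume this holds for all indices less than $j$. The nonconstant terms of $F_i$ have index divisible by $p_i$ if $i<j$, and index larger than $n_j$ if $i>j$. So none of them contributes to the coefficient of $[n_j]$ in $f_X$, which is therefore $-c_j \ne 0$. Hence $n_j \in \mathcal{I}(X)$, and Proposition \ref{p:lps} provides a prime $p_j$ with
\[
v_{p_j}(n_j)=v_{p_j}(|S|)>0.
\]
The degree of $f_X$ in the variable $[p_j]$ is at most $v_{p_j}(|S|)$, and it is the sum of the degrees of the $F_i$. So $F_j$ has no further terms and no other $F_i$ involves $p_j$. This proves the claim.

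Finally, let $n$ be a divisor of $n_j$ that is minimal in $\mathcal{I}(X)$ with respect to divisibility. By Lemma \ref{l:basic}, the coefficient of $[n]$ in $f_X$ is negative. In particular, $n$ is a product of some of the $n_i$. Since $p_i$ does not divide $n_j$ for $i \ne j$, we have $n=n_j$ and thus $c_j>0$.
\end{proof}

\subsection{Alternating groups}

\begin{prop}\label{p:alt}
Theorem \ref{t:odd} is true for alternating groups.
\end{prop}

\begin{proof}
Let $S=A_n$ with $n$ large and let $M$ be a maximal subgroup containing $L$. By Lemma \ref{l:class}(iii), $M$ is not primitive. If $M$ is transitive and imprimitive, then $|S:M|$ is divisible by a prime larger than $n/2$, which is not in $\pi$. So $M$ is the stabiliser of a $k$-set with $k<n/2$, and $k<\max\pi$ by Lemma \ref{l:class}(i).

If $k \geqs 2$, then $n(n-1)$ divides $k!\binom{n}{k}$ and so it has bounded prime divisors, contrary to Lemma \ref{l:class}(ii). Therefore $M=A_{n-1}$ and $n$ is odd. If $L \ne M$, then the same argument applied to $L<A_{n-1}$ shows that $n-1$ is also odd. So $L=M$.
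\end{proof}

\begin{prop}\label{p:altneg}
Let $\lambda \geqs 2$ and let $X=A_n$ or $S_n$ with $n \geqs 9$. Then $f_X$ is $\lambda$-negative. If $n$ is sufficiently large in terms of $\lambda$, then the support of $f_X$ contains an integer that is not $\lambda$-smooth.
\end{prop}

\begin{proof}
Let $Y<X$ be a supplement of odd index with $\mu_X(Y) \ne 0$, and assume $|X:Y|$ is not $\lambda$-smooth. We claim that $Y$ lies in a maximal subgroup whose index is not $\lambda$-smooth.

Suppose otherwise. The largest prime $\ell \leqs n$ exceeds both $\lambda$ and $n/2$, so every maximal overgroup of $Y$ contains an $\ell$-cycle. By Lemma \ref{l:class}(iii), each of these overgroups is intransitive, so it is the stabiliser of a set of size greater than $n/2$. All these sets contain the long orbit of a fixed Sylow $2$-subgroup of $Y \cap A_n$, so their intersection $\Delta$ has size $n-k$ with $1 \leqs k<n/2$. Since $Y$ is the intersection of its maximal overgroups, it stabilises $\Delta$ and contains ${\rm Alt}(\Delta)$. The stabiliser of $\Delta$ is maximal in $X$, so $\binom{n}{k}$ is $\lambda$-smooth and $k<\lambda$ by Lemma \ref{l:class}(i). But $|X:Y|$ divides $k!\binom{n}{k}$, which is then $\lambda$-smooth. This contradiction proves the claim.

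By the claim, if such subgroups $Y$ exist, then those of least index are all maximal. So the coefficient of this index in $f_X$ is negative, and $f_X$ is $\lambda$-negative.

If no such $Y$ exists, then every maximal supplement of odd index has $\lambda$-smooth index. For large $n$, Proposition \ref{p:alt} then shows that each of them is a point stabiliser, so $n$ is odd and $\lambda$-smooth. The stabiliser of a long orbit is one of these supplements, so $n-1$ is a power of $2$. Hence $n(n-1)$ is $\lambda$-smooth, and $n$ is bounded by Lemma \ref{l:class}(ii).
\end{proof}

\subsection{Groups of Lie type}

Let $S$ be a simple group of Lie type over $\mathbb{F}_q$, where $q=\ell^e$ and $\ell$ is a prime. We only need a coarse form of the classification in \cite{Kantor,LS}. If $M$ is a maximal subgroup of $S$ of odd index, then one of the following holds:
\begin{itemize}
\item[(a)] $M$ is parabolic.
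\item[(b)] $M$ is a subfield subgroup.
\item[(c)] $S$ is classical and $M$ is the stabiliser of a nondegenerate subspace of the natural module, or of a direct sum decomposition into subspaces of equal dimension.
\item[(d)] $S$ is ${\rm L}_2(q)$ or an exceptional group, and $M$ is the normaliser of a reductive subgroup of maximal rank (possibly a torus).
\item[(e)] The order of $M$ and the rank of $S$ are bounded by an absolute constant.
\end{itemize}

\begin{prop}\label{p:lie}
Theorem \ref{t:odd} is true for groups of Lie type.
\end{prop}

\begin{proof}
Let $M$ be a maximal subgroup of $S$ whose index is an odd $\pi$-number. We need to bound $|S|$ in terms of $\pi$.

First suppose the rank of $S$ is large, so $S$ is classical and (a), (b) or (c) holds. In each case $M$ has a section $A_k$, where $k$ tends to infinity with the rank. So every prime in $\pi$ divides $|M|$, and hence $\pi(M)=\pi(S)$. This contradicts Proposition \ref{p:lps}. We may therefore fix the Lie type of $S$, and it remains to bound $q$.

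If $M$ is parabolic, then $|S:M|=g(q)$ for one of finitely many polynomials $g \in \mathbb{Z}[x]$. Here $g$ has at least two distinct roots unless $S={\rm L}_2(q)$. In that case $q+1$ is odd, so $q$ is a power of $2$ and $q(q+1)$ has bounded prime divisors. Either way, $q$ is bounded by Lemma \ref{l:class}(ii).

Now assume $M$ is not parabolic. Then $M$ does not contain a Sylow $\ell$-subgroup of $S$, so $\ell \in \pi$ is odd and we may fix $\ell$. Let $d \geqs 2$ be the dimension of a Borel subgroup of the ambient algebraic group. Set $q_0=q^{1/2}$ if $S={}^2G_2(q)$, and $q_0=q$ otherwise, so $|S|_{\ell'}$ has order of magnitude $q_0^d$.

In cases (c) and (d), a subgroup of bounded index in $M$ lies in the group of rational points of a proper connected reductive subgroup, whose Borel subgroups have dimension less than $d$. So $|M|_{\ell'}=O(q_0^{d-1})$. The same bound is clear in cases (b) and (e), and thus $|S:M|_{\ell'} \geqs c\,\ell^{e/2}$ for a constant $c>0$.

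On the other hand, $|S|_{\ell'}$ divides a product of boundedly many terms $\ell^{ej}-1$ with $j$ bounded, and $v_p(\ell^{ej}-1) \leqs v_p(e)+O(1)$ for each $p \in \pi \setminus \{\ell\}$. Since $|S:M|$ is a $\pi$-number, it follows that $|S:M|_{\ell'}$ is bounded by a polynomial in $e$. Therefore $e$ is bounded.
\end{proof}

There are only finitely many other simple groups, so Theorem \ref{t:odd} is proved.

\section{Infinite products}\label{s:prod}

Next we prove two results on products of polynomials. Both use a consequence of Dirichlet's theorem on simultaneous approximation: given finitely many nonzero complex numbers $\xi_j$, there are arbitrarily large integers $m$ such that $|\arg(\xi_j^m)|<1/2$ for all $j$.

\subsection{Cancellation of primes}

\begin{prop}\label{p:rays}
Let $\pi_0$ be a set of primes and let $\mathcal{F} \subset \mathcal{D}$ be a finite set of polynomials with integer coefficients and constant term $1$. Let $(f_i,r_i)_{i \in I}$ be a family with $f_i \in \mathcal{F}$ and $r_i$ a positive integer, in which each value of $r_i$ occurs finitely often. Suppose the coefficient of $[n]$ in
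\[
\Lambda=\sum_{i \in I}\log\psi_{r_i}(f_i)
\]
is nonnegative whenever $n$ is not a $\pi_0$-number. Then every $f_i$ with $f_i^{\pi_0}=1$ is split.
\end{prop}

\begin{proof}
Let $K$ be the field of formal series $\sum_{v \in \mathbb{R}}c_vt^v$ with complex coefficients and well-ordered support. It is algebraically closed by \cite{Mac}. Set $\nu(n)=\sum_{p \notin \pi_0}v_p(n)$ and embed $\mathcal{D}$ in $K[[y]]$ by
\[
[n] \mapsto t^{\log n}y^{\nu(n)}.
\]
The image of $f_i$ is a polynomial in $y$, which we write as
\[
\varphi_i(t,y)=\varphi_i(t,0)\prod_{\rho \in R_i}(1-\rho y)
\]
for a finite multiset $R_i$ of nonzero elements of $K$. Only finitely many distinct $\rho$ occur as $i$ varies. The image of $\psi_r(f_i)$ is $\varphi_i(t^r,y^r)$. So for $m \geqs 1$ the coefficient of $y^m$ in the image of $\Lambda$ is $-W_m/m$, where $W_m$ is the finite sum
\[
W_m=\sum_{i\,:\,r_i \mid m}\;\sum_{\rho \in R_i}r_i\,\rho(t^{r_i})^{m/r_i}.
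\]
By hypothesis, every coefficient of $W_m$ is real and nonpositive.

We claim that every $\rho$ is a monomial $\gamma t^v$. Suppose not, and let $\mathcal{P}$ be the multiset of pairs $(i,\rho)$ such that $\rho \in R_i$ is not a monomial. For each of these pairs, write $r=r_i$ and
\[
\rho=\gamma t^v\left(1+\kappa t^{\delta}+\mbox{higher terms}\right), \qquad \gamma\kappa \ne 0, \;\; \delta>0.
\]
If $r$ divides $m$, then the pair contributes
\begin{equation}\label{e:term}
r\gamma^{m/r}t^{vm}\left(1+\kappa t^{r\delta}+\mbox{higher terms}\right)^{m/r}
\end{equation}
to $W_m$. Let $v_0$ be the least value of $v$ on $\mathcal{P}$, and let $\mathcal{P}_1$ consist of the pairs with $v=v_0$.

\medskip
\noindent\emph{Step 1. Some pair in $\mathcal{P}_1$ has $|\gamma| \geqs 1$.}
\medskip

Fix an index $i$ occurring in $\mathcal{P}_1$. Write $\varphi_i=\alpha\beta$, where $\alpha$ is the product of the factors $1-\rho y$ with $\rho \in R_i$ a monomial. The automorphisms of $\mathbb{C}$, acting on coefficients, fix $\varphi_i$ and hence $\alpha$. So $\alpha$ and $\beta=\varphi_i/\alpha$ are finite rational combinations of monomials $t^vy^j$. Both have constant term $1$ and $\varphi_i$ has integer coefficients, so $\beta$ has integer coefficients by Gauss's lemma.

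Now the coefficient of $t^0$ in $\beta(t,t^{-v_0}y)$ is $\prod(1-\gamma y)$, where the product is over the pairs $(i,\rho) \in \mathcal{P}_1$ with our fixed $i$. Its leading coefficient is a nonzero integer, so one of these $\gamma$ has $|\gamma| \geqs 1$.

\medskip
\noindent\emph{Step 2. Some $W_m$ has a coefficient with positive real part.}
\medskip

Since $\gamma$ takes finitely many values, Step 1 implies that $|\gamma|^{1/r}$ attains a maximum $\Gamma \geqs 1$ on $\mathcal{P}_1$. Among the pairs attaining $\Gamma$, let $\mathcal{P}_2$ consist of those for which $r\delta$ takes its least value $\delta_0$. Then $\mathcal{P}_2$ is finite and nonempty. Fix $k \geqs 1$ such that $|\arg(\kappa^k)|<1/2$ for all pairs in $\mathcal{P}_2$, and let $w_m$ be the coefficient of $t^{v_0m+k\delta_0}$ in $W_m$.

Take $m$ large. A monomial $\rho=\gamma t^v$ only contributes to the coefficient of $t^{vm}$ in $W_m$, so it does not contribute to $w_m$. By \eqref{e:term}, nor does a pair with $v>v_0$, or a pair in $\mathcal{P}_1$ with $r\delta>k\delta_0$. This leaves a finite collection of pairs in $\mathcal{P}_1$ that is independent of $m$, and we take $m$ to be divisible by all their values of $r$.

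By the binomial theorem, each of these pairs contributes $\gamma^{m/r}$ times a fixed polynomial in $m$ of degree at most $k\delta_0/(r\delta)$. For a pair outside $\mathcal{P}_2$, either $|\gamma|^{1/r}<\Gamma$ or this degree is less than $k$. Therefore
\[
w_m=\sum_{\mathcal{P}_2}r\binom{m/r}{k}\gamma^{m/r}\kappa^k+O(m^{k-1}\Gamma^m).
\]
There are arbitrarily large such $m$ with $|\arg(\gamma^{m/r})|<1/2$ for all pairs in $\mathcal{P}_2$. For these $m$, the real part of the sum is at least a positive constant times $m^k\Gamma^m$, so $w_m$ eventually has positive real part. This contradiction proves the claim.

\medskip

Finally, suppose $f_i^{\pi_0}=1$. Then $\varphi_i(t,0)=1$, and the claim gives $\varphi_i=\prod_vg_v(t^vy)$ for finitely many distinct $v$ and nonconstant $g_v \in \mathbb{C}[x]$ with $g_v(0)=1$. Hence $\log g_v(t^vy)$ is the image of the part of $\log f_i$ supported on the integers $n>1$ with $\log n=v\,\nu(n)$. Any two such integers have a common power, so they are all powers of one integer $u_v$ that is not a perfect power. On exponentiating, we see that $g_v(t^vy)$ is the image of a polynomial in $[u_v]$. The $u_v$ are distinct because $v=(\log u_v)/\nu(u_v)$, and so $f_i$ is split.
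\end{proof}

\subsection{Rational products in one variable}

When all the factors are of type (i), the next result is essentially due to Detomi and Lucchini \cite{DL06}.

\begin{prop}\label{p:one}
Let $\lambda \geqs 2$ and let $(g_i,r_i)_{i \in I}$ be a family in which each $r_i$ is a $\lambda$-smooth positive integer and each value of $r_i$ occurs finitely often. Let $\mathcal{G} \subset \mathbb{R}[t]$ be a finite set of polynomials, each with constant term $1$ and a complex zero of modulus less than $1$. Suppose that for every $i$, either
\begin{itemize}
\item[{\rm (i)}] $g_i=1-c_it^{k_i}$ with $c_i>0$ and $k_i \geqs 1$; or
\item[{\rm (ii)}] $g_i \in \mathcal{G}$.
\end{itemize}
If $\prod_{i \in I}g_i(t^{r_i})$ is a rational function, then $I$ is finite.
\end{prop}

\begin{proof}
Write the rational function as a finite product $\prod_{\alpha}(1-\alpha t)^{e_{\alpha}}$ with $\alpha \in \mathbb{C}^{\times}$ and $e_{\alpha} \in \mathbb{Z}$. For $m \geqs 1$, let $R_m$ be the finite multiset of reciprocals of the zeros of the factors $g_i(t^{r_i})$ with $r_i \mid m$. Comparing the coefficients of $t^m$ in the logarithms gives
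\[
\sum_{\rho \in R_m}\rho^m=\sum_{\alpha}e_{\alpha}\alpha^m.
\]
Let $Q$ be the product of the primes up to $\lambda$. Then $R_{m(1+jQ)}=R_m$ for all $j \geqs 0$, so
\[
\sum_{\rho \in R_m}\rho^m(\rho^{mQ})^j=\sum_{\alpha}e_{\alpha}\alpha^m(\alpha^{mQ})^j.
\]
The sequences $j \mapsto \xi^j$ for distinct $\xi$ are linearly independent. So we may separate the terms by modulus, and for all $m \geqs 1$ and $x>0$ we obtain
\begin{equation}\label{e:circle}
\sum_{\rho \in R_m,\;|\rho|=x}\rho^m=\sum_{|\alpha|=x}e_{\alpha}\alpha^m.
\end{equation}
Consider a factor of type (i), with degree $D=k_ir_i$. It contributes $Dx^m$ to the left side if $x^D=c_i$ and $D$ divides $m$, and it contributes $0$ otherwise.

Suppose there are infinitely many factors of type (ii). Their reciprocal zeros have infinitely many distinct moduli greater than $1$, so we can choose one such modulus $x$ that differs from every $|\alpha|$. As $x>1$ and $\mathcal{G}$ is finite, only finitely many factors of type (ii) have a reciprocal zero $\rho$ of modulus $x$. Choose $m$ divisible by their values of $r_i$ so that all these $\rho^m$ have positive real part. Then the left side of \eqref{e:circle} has positive real part, while the right side is $0$. This is a contradiction.

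After dividing by the finitely many factors of type (ii), we may assume that every factor has type (i). Given $i$, take $m=k_ir_i$ and $x=c_i^{1/m}$ in \eqref{e:circle}. This yields $k_ir_i \leqs \sum_{\alpha}|e_{\alpha}|$. So the $r_i$ are bounded and $I$ is finite.
\end{proof}

\section{Profinite groups}\label{s:main}

We can now prove the main theorems. Let $G$ be a finitely generated profinite group, and define $N_i$, $S_i$, $r_i$, $X_i$ and $P_i$ as in Section \ref{s:red}.

\subsection{Prime divisors}

Assume the support of $P_G(s)$ consists of $\pi_0$-numbers, where $\pi_0$ is finite. Let $\mathcal{S}$ be the set comprising the groups $A_5,\ldots,A_8$, the four groups in Proposition \ref{p:lps}(ii), and every non-alternating nonabelian simple group with a proper subgroup whose index is an odd $\pi_0$-number. By Theorem \ref{t:odd}, $\mathcal{S}$ is finite.

\begin{prop}\label{p:elem}
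Suppose $S_j$ is nonabelian, non-alternating and not in $\mathcal{S}$. Then $f_{X_j}$ is a product of elementary polynomials.
\end{prop}

\begin{proof}
Set $\pi=\pi(S_j)\setminus\{2\}$, so $f_{X_j}^{\pi}=f_{X_j} \ne 1$. By Theorem \ref{t:odd}, there is a finite set $\mathcal{X}$ of almost simple groups, containing $X_j$, such that $f_X^{\pi}$ is $1$ or of the form $1-[n]$ for every almost simple group $X \notin \mathcal{X}$. Let $I$ be the set of $i$ such that $N_i$ is nonabelian, $X_i \in \mathcal{X}$ and $f_{X_i}^{\pi} \ne 1$. Since $\prod_iP_i$ converges, each value of $r_i$ occurs for finitely many $i \in I$.

For $i \notin I$, the polynomial $P_i^{\pi}$ is $1$ or elementary. By Proposition \ref{p:fact} we have
\[
\sum_{i \in I}\log\psi_{r_i}(f_{X_i}^{\pi})=\log P_G^{\pi}-\sum_{i \notin I}\log P_i^{\pi}.
\]
The series $\log P_G^{\pi}$ is supported on $\pi_0$-numbers, so the coefficient of every other $[n]$ on the right is nonnegative. In view of Lemma \ref{l:basic}, Proposition \ref{p:rays} applies. We have $f_{X_j}^{\pi_0}=1$ because $S_j \notin \mathcal{S}$, so $f_{X_j}$ is split. Now apply Proposition \ref{p:split}.
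\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Choose $\lambda$ larger than every prime in $\pi_0$ and every prime divisor of the order of a group in $\mathcal{S}$. Then each $P_i^{\odd}$ is $\lambda$-negative. This is clear if $S_i$ is abelian or belongs to $\mathcal{S}$. It follows from Proposition \ref{p:altneg} for the other alternating groups, and from Proposition \ref{p:elem} and Lemma \ref{l:neg} in the remaining cases.

The support of $P_G^{\odd}$ consists of $\lambda$-smooth integers, so by Lemma \ref{l:neg} the same is true of every $P_i^{\odd}$, and hence of every $f_{X_i}$. Since $f_{X_i} \ne 1$, Theorem \ref{t:odd} and Proposition \ref{p:altneg} show that the nonabelian $S_i$ fall into finitely many isomorphism classes.

Finally, let $p \in \pi(G)$ be an odd prime that does not divide the order of any nonabelian $S_i$, and let $i$ be minimal such that $p$ divides $|N_i|$. Then $N_i$ is a normal Sylow $p$-subgroup of $G/G_{i+1}$, so it has a complement by the Schur--Zassenhaus theorem. Thus $|N_i|$ lies in the support of $P_i^{\odd}$, and $p \leqs \lambda$. We conclude that $\pi(G)$ is finite.
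\end{proof}

\subsection{Rationality}

We need one more observation, versions of which are used in \cite{DL06,DL07,DuL14}.

\begin{lem}\label{l:smooth}
If $\pi(G)$ is finite, then there exists $\lambda$ such that every $r_i$ is $\lambda$-smooth.
\end{lem}

\begin{proof}
Set $\pi=\pi(G)$. By applying Theorem \ref{t:odd} to Sylow $2$-subgroups, we see that there are finitely many simple $\pi$-groups. Let $\lambda \geqs 2$ be an upper bound on their orders, including the cyclic ones.

We claim that every irreducible projective representation of a finite $\pi$-group $H$ over an algebraically closed field has $\lambda$-smooth degree. If $H$ is trivial or simple, then the degree is at most $|H| \leqs \lambda$. Otherwise, let $N$ be a proper nontrivial normal subgroup. By Clifford theory the degree is $|H:T|d_1d_2$, where $N \leqs T \leqs H$ and $d_1$, $d_2$ are degrees of irreducible projective representations of $N$ and $T/N$. The claim follows by induction on $|H|$.

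Set $H=G/G_{i+1}$. If $N_i$ is nonabelian, then $r_i$ divides $|H|$. If $N_i$ is a $p$-group, then $r_i=de$, where $d$ is the degree of an absolutely irreducible constituent of $N_i$ and $e$ is the degree of its field of traces over $\mathbb{F}_p$. Here $d$ is $\lambda$-smooth by the claim. Also, $e$ divides the order of the unit group of $\mathbb{Z}/|H|_{p'}\mathbb{Z}$, which is $\lambda$-smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
We noted in Section \ref{s:intro} that (iii) implies (ii), and clearly (ii) implies (i). So assume $BP_G=A$, where $A$ and $B \ne 0$ are coprime polynomials in the variables $[p]$, with $p$ in a finite set $\pi_0$. Then $BP_G^{\pi_0}=A$, so $P_G=P_G^{\pi_0}$. By Theorem \ref{t:main2} and Lemma \ref{l:smooth}, $\pi(G)$ is finite and all the $r_i$ are $\lambda$-smooth for some $\lambda$.

Since $B$ divides $A$ in the power series ring in these variables, it also does so in the local ring at the origin, by faithful flatness of the completion. As $A$ and $B$ are coprime, $B$ has a nonzero constant term. So rationality is preserved if we divide $P_G$ by finitely many of the $P_i$ and then replace each variable by $0$ or a positive power of $t$.

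Let $I=\{i : P_i \ne 1\}$ and suppose that $I$ is infinite. Define the \emph{type} of $i \in I$ to be the prime $|S_i|$ if $S_i$ is abelian, and the isomorphism class of $X_i$ otherwise. There are finitely many types, so by convergence each value of $r_i$ occurs finitely often. After removing finitely many elements from $I$, we may assume that every type that occurs does so infinitely often. The product $\prod_{i \in I}P_i$ is still rational.

If the only type is the prime $2$, then Proposition \ref{p:one} with $t=[2]$ gives a contradiction. So some $P_i^{\odd}$ with $i \in I$ is nonconstant. Choose a set $\pi$ that is minimal under inclusion among the sets $\pi(n)$, where $n>1$ lies in the support of $P_i^{\odd}$ for some $i \in I$. Then
\[
J=\{i \in I : P_i^{\pi} \ne 1\}
\]
is infinite, and $\pi(n)=\pi$ for every $n>1$ in the support of $P_i^{\pi}$ with $i \in J$.

Choose positive integers $w_p$, for $p \in \pi$, such that $w(n)=\sum_pw_pv_p(n)$ is injective on the finite set of $\pi$-numbers that divide $|S_i|^2$ for some $i$. The substitution $[n] \mapsto t^{w(n)}$ turns $\prod_{i \in J}P_i^{\pi}$ into a rational function $\prod_{i \in J}g_i(t^{r_i})$. If $S_i$ has prime order $p$, then $g_i=1-ct^{w_p}$ for some $c>0$. Otherwise $g_i \in \mathbb{Z}[t]$ is the image of $f_{X_i}^{\pi}$, and there are finitely many such polynomials. If $f_{X_i}^{\pi}$ has just one nonconstant term, then its coefficient is negative, by Lemma \ref{l:basic} applied to the least $\pi$-number in $\mathcal{I}(X_i)$.

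Now suppose $f_{X_i}^{\pi}$ has at least two nonconstant terms. We claim that $g_i$ has a zero of modulus less than $1$. If not, then all its zeros have modulus $1$, since $g_i \in \mathbb{Z}[t]$ and $g_i(0)=1$. As $g_i$ is real, this gives
\[
t^{\deg g_i}g_i(1/t)=\pm g_i(t).
\]
Let $n$ be the element of the support of $f_{X_i}^{\pi}$ with $w(n)=\deg g_i$, and let $a \ne 1,n$ be another element. By the above symmetry, the support contains some $b>1$ with $w(a)+w(b)=w(n)$, and our choice of $w$ forces $ab=n$. So $S_i$ has subgroups of odd indices $a$, $b$ and $ab$ with $\pi(a)=\pi(b)=\pi$, which is ruled out by Proposition \ref{p:ab}. This proves the claim.

All the hypotheses of Proposition \ref{p:one} now hold, so $J$ is finite. This contradiction shows that $P_i=1$ for all but finitely many $i$.

Finally, let $M$ be a maximal open subgroup of $G$, and choose $i$ such that $M$ contains $G_{i+1}$ but not $G_i$. Then $N_i$ has a proper supplement in $G/G_{i+1}$. The proper supplements of least index are maximal subgroups, so they give a negative coefficient in $P_i$ and thus $P_i \ne 1$. It follows that some fixed $G_k$ lies in every maximal open subgroup of $G$, and (iii) holds.
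\end{proof}

\end{document}
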